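\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esup}{ess\,sup}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}[1]{\mathscr P(#1)}

\begin{document}

\title{$L^\infty$ transport estimates by permuting targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jylh\"a and Rajala proved that the cost of transporting a probability measure $\mu$ within its support controls the $L^\infty$ transportation distance exactly when that support is compact and connected. We give a short proof of their theorem, with the constant $17$ in their estimate lowered to $8$. The main step is to sample one long pair of a transport plan, together with one short pair from each ball of a packing, and to permute the targets cyclically. A permutation leaves the marginals unchanged, so no mass has to be rebalanced. The proof is self-contained and uses no duality, matching theorem or limit of transport plans.
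\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sfd)$ be a complete metric space and $\prob{X}$ the set of its Borel probability measures. For $\mu,\nu\in\prob{X}$, let $\Pi(\mu,\nu)$ be the set of transport plans, that is, of probability measures on $X\times X$ with marginals $\mu$ and $\nu$. Given a nondecreasing function $h\colon[0,\infty)\to[0,\infty)$, we compare the quantities
\[
 C_h(\mu,\nu):=\inf_{\lambda\in\Pi(\mu,\nu)}\int h\circ\sfd\,\d\lambda
 \qquad\text{and}\qquad
 W_\infty(\mu,\nu):=\inf_{\lambda\in\Pi(\mu,\nu)}\lambda\text{-}\esup\sfd .
\]
For $h(t)=t^p$ with $p\ge1$ the first is $W_p^p(\mu,\nu)$, and $W_p\le W_\infty$. A bound in the opposite direction requires a hypothesis, since moving a tiny mass a long way is cheap.

Bouchitt\'e, Jimenez and Rajesh \cite{BJR} proved that $W_p^p(\mu,\nu)\ge c\,W_\infty(\mu,\nu)^{p+d}$ when $p>1$, both measures live on the closure of a bounded Lipschitz domain in $\mathbb R^d$, and $\mu$ has a density bounded away from zero there. Jylh\"a and Rajala \cite[Theorem 1.1]{JR} then determined all the measures $\mu$ that admit an estimate of this kind. For recent variants with repulsive costs and with moment constraints, see \cite{DP} and \cite{DNP}.

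Our aim is a simpler proof of the theorem of Jylh\"a and Rajala. Throughout, balls are open and, as usual, $\mu$ is taken to be concentrated on its support (this is automatic if $X$ is separable or $\mu$ is Radon). We write
\[
 S:=\supp\mu\qquad\text{and}\qquad m(t):=\inf_{x\in S}\mu(B(x,t)).
\]

\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure on a complete metric space, and let $h\colon[0,\infty)\to[0,\infty)$ be nondecreasing and positive on $(0,\infty)$. Consider the estimate
\begin{equation}\label{eq:main}
 C_h(\mu,\nu)\ge\omega(W_\infty(\mu,\nu))\qquad\text{for all }\nu\in\prob{S},
\end{equation}
where $\omega\colon[0,\infty)\to[0,\infty)$ is required to be nondecreasing and positive on $(0,\infty)$.
\begin{enumerate}
 \item If $S$ is compact and connected, then \eqref{eq:main} holds with $\omega(t)=\frac12m(t/8)h(t/8)$.
 \item If $h(0)=0$ and \eqref{eq:main} holds with some such $\omega$, then $S$ is compact and connected.
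\end{enumerate}
\end{theorem}

Since $m$ and $h$ are nondecreasing, (1) implies the estimate of \cite{JR}, in which $\omega(t)=\frac12m(t/17)h(t/17)$. The condition $h(0)=0$ in (2) is not stated in \cite{JR}, but it is used there and cannot be omitted: if $h(0)>0$, then every $\mu$ satisfies \eqref{eq:main} with $\omega\equiv h(0)$. In (2) we use \eqref{eq:main} only for those $\nu$ with $W_\infty(\mu,\nu)<\infty$.
\medskip

The substance of the theorem is that a plan which moves little mass far can be replaced by one which moves no mass far. In \cite[Lemma 2.2]{JR} this is done by cutting the space into Voronoi cells and assembling a new plan from three families of product measures. The weights of the last family come from a balance equation, and the marginals are checked by a cancellation computation along chains of cells.

Another route to statements of this type goes through Strassen's theorem \cite{Str}, which expresses $W_\infty$ by inequalities between the measures of sets and of their neighbourhoods \cite{GS}. Lin et al.\ use this description to pass from total variation bounds to $W_\infty$ bounds on Euclidean balls \cite[Lemma 8]{LMWRB} and on convex sets \cite{LWMW}. Tao \cite[Section 5.1]{Tao} combines a Hall-type criterion with connectedness to absorb a Prokhorov error. Such arguments are brief once the criterion is granted. The existence of the plan, however, is then supplied by the criterion, whose proof needs duality or a combinatorial matching theorem.

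Here the new plan is given by the single formula \eqref{eq:eta}, and its marginals are correct because a finite sum does not depend on the order of its terms. The ingredients have the following origins. The idea of relaying long transports through a chain of sets, the threshold $m(r)/2$, Lemma \ref{lma:balls} and, up to a small change, the test measure for compactness come from \cite{JR}. A cyclic exchange along a chain of balls also appears in the proof of \cite[Theorem 1.2]{JR}, where it is used to contradict optimality. Taking a product of pieces of a plan and permuting coordinates is the classical way to show that optimal plans are cyclically monotone; see Gangbo and McCann \cite{GM}. In that argument a fixed permutation acts on a small amount of mass. What we add is to let the permutation depend on the sampled points, which removes all the long transports at once.

Section \ref{sec:proof} contains two lemmas followed by the proof of Theorem \ref{thm:main}. None of the results cited above is used in it.

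\section{Comparison of $C_h$ and $W_\infty$}\label{sec:proof}

Every plan between $\mu$ and a measure $\nu\in\prob{S}$ is concentrated on $S\times S$. We therefore work in the complete metric space $S$, and all balls are balls of $S$. The first lemma is a standard packing argument.

\begin{lemma}\label{lma:balls}
If $m(r)>0$, there are $z_1,\dots,z_N\in S$ such that the balls $B(z_i,r)$ are disjoint and the balls $B(z_i,2r)$ cover $S$. Moreover, $S$ is compact if and only if $m(r)>0$ for every $r>0$.
\end{lemma}

\begin{proof}
A disjoint family of balls of radius $r$ has at most $1/m(r)$ members. Take a largest one. Every ball $B(x,r)$ meets one of its members, so the doubled balls cover $S$. In particular, if $m(r)>0$ for every $r>0$, then $S$ is totally bounded and hence compact. Conversely, a compact $S$ is covered by finitely many balls of radius $r/2$. These have positive measure, and every $B(x,r)$ contains one of them.
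\end{proof}

The second lemma removes the long transports from a plan.

\begin{lemma}\label{lma:permute}
Let $S$ be compact and connected, $\nu\in\prob{S}$ and $r>0$. If some $\lambda\in\Pi(\mu,\nu)$ satisfies
\[
 \eps:=\lambda(\{\sfd\ge r\})\le\tfrac12m(r),
\]
then $W_\infty(\mu,\nu)\le7r$.
\end{lemma}

\begin{proof}
If $\eps=0$, the plan $\lambda$ itself proves the claim, so let $\eps>0$. Take $z_1,\dots,z_N$ from Lemma \ref{lma:balls} and consider the disjoint sets
\[
 G_0:=\{\sfd\ge r\},\qquad G_i:=\{(x,y):x\in B(z_i,r),\ \sfd(x,y)<r\}\quad(1\le i\le N).
\]
We have $\lambda(G_0)=\eps$, and $\lambda(G_i)\ge m(r)-\eps\ge\eps$ for $i\ge1$. Hence, with $\sigma_i:=\lambda|_{G_i}/\lambda(G_i)$,
\[
 \lambda':=\lambda-\eps(\sigma_0+\dots+\sigma_N)
\]
is a nonnegative measure that vanishes on $G_0$.

We claim that for every choice of pairs $(x_i,y_i)\in G_i$, $0\le i\le N$, there is a permutation $\tau$ of $\{0,\dots,N\}$ with
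\begin{equation}\label{eq:short}
 \sfd(x_i,y_{\tau(i)})<7r\qquad\text{for all }i.
\end{equation}
The open balls $B(z_i,2r)$ cover the connected space $S$, so $x_0$ is joined to $y_0$ by a chain of these balls in which consecutive balls intersect. (Otherwise the balls reachable from $x_0$ and the remaining balls would split $S$ into two disjoint nonempty open sets.) The indices $i_1,\dots,i_k$ of a shortest chain are distinct. Let $\tau$ be the cycle $0\mapsto i_1\mapsto\dots\mapsto i_k\mapsto0$. Since $\sfd(x_i,z_i)<r$ and $\sfd(y_i,z_i)<2r$ for $i\ge1$, we get
\[
 \sfd(x_0,y_{i_1})<2r+2r,\qquad
 \sfd(x_{i_l},y_{i_{l+1}})<r+4r+2r,\qquad
 \sfd(x_{i_k},y_0)<r+2r,
\]
while $\sfd(x_i,y_i)<r$ for the indices outside the cycle. This proves the claim.

At each point of $G_0\times\dots\times G_N$, let $\tau$ be the lexicographically first permutation satisfying \eqref{eq:short}. This choice is Borel, because \eqref{eq:short} is an open condition for each of the finitely many permutations. Define
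\begin{equation}\label{eq:eta}
 \eta:=\lambda'+\eps\int\sum_{i=0}^N\delta_{(x_i,\,y_{\tau(i)})}\;\d\sigma_0(x_0,y_0)\cdots\d\sigma_N(x_N,y_N).
\end{equation}
With the identity in place of $\tau$, the right-hand side would be $\lambda$. The marginals of the integrand are $\sum_i\delta_{x_i}$ and $\sum_i\delta_{y_i}$ whatever the permutation is, so $\eta\in\Pi(\mu,\nu)$. By \eqref{eq:short} and $\lambda'(G_0)=0$, the plan $\eta$ is concentrated on $\{\sfd<7r\}$.
\end{proof}

\subsection{Characterization of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The function $\omega$ is nondecreasing, vanishes at $0$, and is positive on $(0,\infty)$ by Lemma \ref{lma:balls}. Let $\nu\in\prob{S}$ and $r:=W_\infty(\mu,\nu)/8$. This number is finite, and we may assume that it is positive. Then $W_\infty(\mu,\nu)>7r$, so by Lemma \ref{lma:permute} every $\lambda\in\Pi(\mu,\nu)$ satisfies
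\[
 \int h\circ\sfd\,\d\lambda\ge h(r)\,\lambda(\{\sfd\ge r\})\ge\tfrac12m(r)h(r)=\omega(W_\infty(\mu,\nu)).
\]

(2) Let $z\in S$ and let $f\colon S\to[0,1]$ be a Borel function vanishing outside a bounded set. Moving the mass $f\mu$ to $z$ and leaving the rest in place transports $\mu$ to
\[
 \nu:=(1-f)\mu+\Big(\int f\,\d\mu\Big)\delta_z .
\]
Thus $W_\infty(\mu,\nu)<\infty$, and \eqref{eq:main} together with $h(0)=0$ gives
\begin{equation}\label{eq:test}
 \omega(W_\infty(\mu,\nu))\le\int f(x)\,h(\sfd(x,z))\,\d\mu(x).
\end{equation}
We make two choices of $f$, each depending on a parameter $\theta\in(0,1)$.

To prove compactness, let $B:=B(z,r)$ be any ball with $\mu(B)<1$, and choose $R>r$ with $\mu(B(z,R))>\mu(B)$. Let $f=1$ on $B$, $f=\theta$ on $B(z,R)\setminus B$, and $f=0$ elsewhere. Then $\nu(\{z\})>\mu(B)$, so every plan brings positive mass to $z$ from outside $B$. Hence $W_\infty(\mu,\nu)\ge r$, and \eqref{eq:test} yields
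\[
 \omega(r)\le h(r)\mu(B)+\theta h(R).
\]
Letting $\theta\to0$, we conclude that $m(r)\ge\min\{1,\omega(r)/h(r)\}>0$ for every $r>0$. By Lemma \ref{lma:balls}, $S$ is compact.

To prove connectedness, suppose that $S$ is the disjoint union of two nonempty closed sets $A$ and $A'$. Then $r:=\dist(A,A')>0$ by compactness, and $\mu(A)<1$ because $A'$ is nonempty and open in $S$. Take $z\in A$ and $f\equiv\theta$. Then $\nu(A)=(1-\theta)\mu(A)+\theta>\mu(A)$, so every plan moves positive mass from $A'$ to $A$. Hence $W_\infty(\mu,\nu)\ge r$, and \eqref{eq:test} yields $0<\omega(r)\le\theta h(\diam S)$. This is false for small $\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJR}
G. Bouchitt\'e, C. Jimenez and M. Rajesh,
\emph{A new $L^\infty$ estimate in optimal mass transport},
Proc. Amer. Math. Soc. \textbf{135} (2007), 3525--3535.

\bibitem{DNP}
L. De Pascale, L. Nenna and I. Pinheiro,
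\emph{Moment approximations in optimal transport: geometric estimates and a semiclassical limit},
preprint (2026), arXiv:2611.24688.

\bibitem{DP}
L. De Pascale and I. Pinheiro,
\emph{Some reverse inequality in optimal mass transportation},
preprint (2026), arXiv:2601.15218.

\bibitem{GM}
W. Gangbo and R. J. McCann,
\emph{The geometry of optimal transportation},
Acta Math. \textbf{177} (1996), 113--161.

\bibitem{GS}
C. R. Givens and R. M. Shortt,
\emph{A class of Wasserstein metrics for probability distributions},
Michigan Math. J. \textbf{31} (1984), 231--240.

\bibitem{JR}
H. Jylh\"a and T. Rajala,
\emph{$L^\infty$ estimates in optimal mass transportation},
J. Funct. Anal. \textbf{270} (2016), 4297--4321. Statements are quoted from arXiv:1508.05205.

\bibitem{LMWRB}
Y. Lin, Y.-A. Ma, Y.-X. Wang, R. Redberg and Z. Bu,
\emph{Tractable MCMC for private learning with pure and Gaussian differential privacy},
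ICLR 2024, arXiv:2310.14661.

\bibitem{LWMW}
Y. Lin, E. Wang, Y.-A. Ma and Y.-X. Wang,
\emph{Purifying approximate differential privacy with randomized post-processing},
preprint (2025), arXiv:2503.21071.

\bibitem{Str}
V. Strassen,
\emph{The existence of probability measures with given marginals},
Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Tao}
C. Tao,
\emph{Curvature-dimension conditions along discrete refinement sequences},
preprint (2026), arXiv:2610.38538.

\end{thebibliography}

\end{document}
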